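\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ff}{{\mathbb{F}}}
\newcommand{\qq}{{\mathbb{Q}}}
\newcommand{\zz}{{\mathbb{Z}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Number fields with cubefree discriminant]{On number fields with cubefree discriminant: a simple proof of K\"onig's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"onig proved that every transitive permutation group generated by elements of index at most $2$ is the Galois group of many number fields with cubefree discriminant, unramified at any prescribed finite set of primes. We give a simpler proof. Its only arithmetic ingredient is an elementary specialization criterion for Galois covers with a rational point. The covers themselves are constructed by hand, with no local analysis and no machine computation.
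\end{abstract}
\maketitle

\section{Introduction and overview of the proof}
One way to measure how lightly a number field ramifies is to look at the exponents in its discriminant. Squarefree discriminants, and the related unramified extensions of quadratic fields, have a long history (e.g., \cite{Uchida}, \cite{Yamamoto}, \cite{Ked}), but they only occur for symmetric Galois groups. K\"onig \cite{Koe} settled the next case. He listed the permutation groups which could belong to a field with cubefree discriminant, and showed that each of them belongs to many such fields (Theorem \ref{thm:main} below).

The proof in \cite{Koe} specializes extensions of $\qq(t)$, using Beckmann's theorem \cite{Beck} and a counting theorem of Dvornicich and Zannier (\cite{DZ}, \cite{BG}). For each group, one has to rule out primes which ramify in all specializations. For the imprimitive groups this is done by comparing residue fields at a branch point and at an ordinary point. The alternating groups rely on a theorem of Mestre \cite{Mes90}. Four exceptional groups rely on explicit families from the literature (among them \cite{KRS}, \cite{Malle}) and on discriminant computations.

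The purpose of this note is to give a more direct proof, based on three observations.
\begin{itemize}
\item[a)] All the groups can be realized by extensions of $\qq(t)$ which have a \emph{rational place}, and small inertia groups at \emph{all} branch points, infinity included. Such extensions are easy to specialize (Theorem \ref{thm:crit}). Moreover, the rational place survives when we pass to a subgroup or a quotient, so individual primes never enter the constructions.
\item[b)] For $S_n$, $A_n$ and $PSL_3(2)$, the ramification type need not be computed. It is forced by one count of parameters (Lemma \ref{lem:count}).
\item[c)] The single substitution $X\mapsto X^2$ then yields both imprimitive families, and also the largest exceptional group $AGL_3(2)$ (Lemmas \ref{lem:signs} and \ref{lem:wreath}).
\end{itemize}
The last two groups come from an elliptic curve and from one polynomial identity. Beyond textbook facts, we quote only the list of primitive groups generated by double transpositions, Hilbert's irreducibility theorem and the prime ideal theorem.

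Several ideas are borrowed. Theorem \ref{thm:crit} is a close relative of the criteria in \cite[Section 4]{Koe}, \cite{KRS}, \cite{KNS} and \cite{BG}. Its proof adapts the usual proof of the Chevalley--Weil theorem, and tells fields apart by their ramified primes, as in \cite{DZ}. The rational functions for $A_n$ and $PSL_3(2)$ are Mestre's (\cite{Mes90}, \cite{Mes04}); we prove everything we need about them. Descent to an even subgroup through a quadratic extension with two branch points is a classical device, also used in \cite[Lemma 5.4]{Koe}.

\section{Indices of permutations and cubefree discriminants}
Throughout, $G\le S_n$ is transitive and $n\ge 2$. A \emph{$G$-extension} of $\qq$ is a number field $F$ of degree $n$ whose Galois closure has group permutation-isomorphic to $G$. Its discriminant is written $\Delta(F)$.

\begin{definition}
The \emph{index} $\ind(\sigma)$ of $\sigma\in S_n$ is $n$ minus the number of orbits of $\sigma$. The \emph{generator index} of $G$ is the least $g$ such that the elements of $G$ of index $\le g$ generate $G$.
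\end{definition}

The elements of index $1$ are the transpositions. Those of index $2$ are the $3$-cycles and the double transpositions. If $p\nmid |G|$ and $\sigma$ generates an inertia group at $p$, then the exponent of $p$ in $\Delta(F)$ is $\ind(\sigma)$.

The following list is \cite[Proposition 2.3]{Koe}. We quote the same results for primitive groups, and give a shorter argument for imprimitive ones.

\begin{proposition}\label{prop:list}
If $G$ has generator index $\le 2$, then $G$ is one of the following:
\begin{itemize}
\item[(1)] $S_n$ or $A_n$;
\item[(2)] $C_2\wr S_m$ or $(C_2\wr S_m)\cap A_{2m}$, where $n=2m\ge 4$;
\item[(3)] $D_5$, $PSL_2(5)$, $PSL_3(2)$ or $AGL_3(2)$, where $n=5,6,7,8$ respectively.
\end{itemize}
If $G$ is generated by transpositions (resp., by $3$-cycles), then $G=S_n$ (resp., $G=A_n$).
\end{proposition}
\begin{proof}
A primitive group containing a transposition or a $3$-cycle contains $A_n$ (Jordan; see \cite[Section 3.3]{DM}). A primitive group generated by double transpositions is $A_n$ or appears in (3) (see \cite{Kondo}).

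Now let $G$ have a non-trivial system of $m$ blocks, and fix generators of index $\le 2$. Each of them moves at most four points. So the blocks have size $2$, and any generator moving a block is a double transposition exchanging two blocks. This already proves the last assertion. These generators form the edges of a connected graph on the blocks. Choose a spanning tree, and label the points $\pm1,\dots,\pm m$ so that its edges have the form $(i,j)(-i,-j)$. They generate the standard subgroup $S_m$ of $C_2\wr S_m$. As this subgroup is intransitive, there is also a generator of the form $(i,-i)$, $(i,-i)(j,-j)$ or $(i,-j)(-i,j)$. Any of these, together with $S_m$, generates all even sign changes. Hence $G$ contains $(C_2\wr S_m)\cap A_{2m}$, which has index $2$ in $C_2\wr S_m$.
\end{proof}

\begin{theorem}[{K\"onig \cite[Theorem 2.4]{Koe}}]\label{thm:main}
Suppose that $G$ has generator index $g\le 2$. Then there is $\alpha=\alpha(G)>0$ with the following property. For every finite set $S$ of primes and every sufficiently large $N$, at least $N^\alpha$ distinct $G$-extensions $F/\qq$ satisfy $|\Delta(F)|\le N$ as well as
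\begin{itemize}
\item[i)] $p^{g+1}\nmid\Delta(F)$ for all primes $p$;
\item[ii)] no prime of $S$ ramifies in $F$.
\end{itemize}
In particular, infinitely many $G$-extensions satisfy i) and ii).
\end{theorem}

The proof is completed in Section \ref{sec:proof}.

\section{Some preliminaries}
\emph{Rational places.} Let $E/\qq(t)$ be a non-trivial finite Galois extension such that $E$ has a rational place, i.e., a place with residue field $\qq$. Then $E$ is regular over $\qq$. Hence the Galois group is generated by the inertia groups, and there are at least two branch points in $\mathbb{P}^1(\overline{\qq})$. Every intermediate field inherits a rational place. In particular, an intermediate field of genus $0$ is a rational function field over $\qq$. This applies to any quadratic subextension with exactly two branch points. When we pass to a subgroup (resp., a quotient) of the Galois group, inertia groups are replaced by their intersections with it (resp., their images in it).

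\emph{Rational functions.} For $\varphi\in\qq(X)$ of degree $n$, let $E_\varphi$ be the splitting field of $\varphi(X)-t$ over $\qq(t)$, and let $\Mon(\varphi)\le S_n$ be its Galois group, which is transitive. The branch points of $E_\varphi/\qq(t)$ are the critical values $b$ of $\varphi$. The cycle lengths of an inertia generator $\sigma_b$ are the multiplicities in the fiber $\varphi^{-1}(b)$, and the Riemann--Hurwitz formula reads
\begin{equation}\label{eq:RH}
\sum_b \ind(\sigma_b)=2n-2.
\end{equation}
If $\varphi$ has $n$ distinct rational poles, then $E_\varphi\subset\qq((1/t))$ by Hensel's lemma, so $E_\varphi$ has a rational place.

If the coefficients of $\varphi$ depend on further variables, a \emph{general specialization} of $\varphi$ is obtained by giving these variables rational values outside a suitable proper Zariski-closed set.

\emph{Two counting results.} We use Hilbert's irreducibility theorem (\cite[Sections 9.2 and 9.7]{Serre}) and the prime ideal theorem in the following forms.
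\begin{itemize}
\item[(H)] If $f\in\zz[t,X]$ is irreducible over $\qq(t)$, then $f(\tau,X)$ is reducible for only $O(B^{1/2})$ integers $1\le\tau\le B$.
\item[(P)] A non-constant polynomial in $\zz[t]$ has a root modulo $p$ for $\gg B/\log B$ primes $p\le B$.
\end{itemize}

\section{Specializing extensions with a rational place: a criterion}
\begin{definition}
A Galois extension $E/\qq(t)$ with group $G\le S_n$ is \emph{$g$-admissible} if $E$ has a rational place and all elements of all inertia groups have index $\le g$.
\end{definition}

Since taking powers does not increase the index, it suffices to check inertia generators.

\begin{theorem}\label{thm:crit}
If $G$ is the group of a $g$-admissible extension $E/\qq(t)$, then the conclusion of Theorem \ref{thm:main} holds for $G$ and $g$.
\end{theorem}
\begin{proof}
We may assume that the rational place lies over $t=0$. Let $R$ be the integral closure of $\zz[t]$ in $E$, so that $R_\qq=R\otimes\qq$ is the coordinate ring of a smooth affine curve $C$. Choose a primitive element $\theta\in R$, with minimal polynomial $f(t,X)$ and discriminant $\delta\in\zz[t]$. Recall that $\delta R\subset\zz[t][\theta]$.

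Let $\tau\in\zz$ be such that $f(\tau,X)$ is irreducible. Extend $t\mapsto\tau$ to a homomorphism $\pi$ from $R$ to the algebraic integers. Then $L_\tau=\qq(\pi\theta)$ has degree $|G|$ and contains $\pi(R)$, hence all the roots $\pi(\sigma\theta)$ of $f(\tau,X)$. So $L_\tau/\qq$ is Galois, and the rule $\gamma\circ\pi=\pi\circ\sigma$ identifies $\Gal(L_\tau/\qq)$ with $G$. The fixed field $F_\tau$ of a point stabilizer is a $G$-extension. It has the same ramified primes as $L_\tau$, and $|\Delta(F_\tau)|\le|\Delta(L_\tau)|\le|\delta(\tau)|$.

\emph{Step 1: almost all primes.} Let $\sigma\in G$ have index $>g$. Then $\sigma$ lies in no inertia group of $E/\qq(t)$, which means that the elements $\sigma r-r$ ($r\in R$) generate the unit ideal of $R_\qq$. So the ideal they generate in $R$ contains an integer $M>0$, and we may use the same $M$ for all such $\sigma$. If $\sigma$ lies in the inertia group of a prime $\mathfrak p$ of $L_\tau$, then $\pi$ maps this ideal into $\mathfrak p$, so $M\in\mathfrak p$. Therefore $p^{g+1}\nmid\Delta(F_\tau)$ for all $p\nmid M|G|$.

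\emph{Step 2: the remaining primes.} Let $p\in S$ or $p\mid M|G|$. By the implicit function theorem, $C$ has infinitely many $\qq_p$-points near its rational point. Choose one at which $t$ takes a value $t_p\in\zz_p$ with $\delta(t_p)\ne0$. The values of the functions $\sigma\theta$ at this point are $|G|$ distinct roots of $f(t_p,X)$ in $\qq_p$. By Hensel's lemma, $f(\tau,X)$ splits over $\qq_p$ for all $\tau$ close to $t_p$. The Chinese remainder theorem gives a progression $a+b\zz$, $b>0$, on which this holds for all these $p$ at once.

Call $\tau\in a+b\zz$ \emph{good} if $f(\tau,X)$ is irreducible. We have shown that $F_\tau$ satisfies i) and ii) for all good $\tau$.

\emph{Step 3: forcing a prime to ramify.} Let $\mu\in\zz[t]$ be the irreducible polynomial of a finite branch point, of ramification index $e>1$. Choose $r\in R_\qq$ with a simple zero at every prime of $R_\qq$ above $\mu$. Then $r^e=\mu w$ with $w\in R_\qq$ coprime to $\mu$. After multiplying $r$ by an integer we have $r,w\in R$, and $\mu R+wR$ contains an integer $M'>0$. Suppose that $\tau$ is good, $p\nmid M'$ and $p\,\|\,\mu(\tau)$. Then $\pi(w)$ is a unit above $p$, so $\pi(r)$ has $p$-adic valuation $1/e$. Thus $p$ ramifies in $L_\tau$, and so in $F_\tau$.

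\emph{Step 4: counting.} By (P), there are $\gg B/\log B$ primes $p\le B$, not dividing $bM'$, modulo which $\mu$ has a simple root. Represent this root by an element of $a+b\zz$ in $[1,bp]$. Adding $bp$ if necessary, we get $\tau_p\in[1,2bB]$ with $p\,\|\,\mu(\tau_p)$. A given integer equals $\tau_p$ for only $O(\log B)$ primes. So by (H), $\tau_p$ is good for all but $O(B^{1/2}\log B)$ of our primes.

Hence $\gg B/\log B$ primes ramify in at least one of the fields $F_\tau$ with $\tau\in[1,2bB]$ good. Each of these fields has discriminant $O(B^{\deg\delta})$, and therefore $O(\log B)$ ramified primes. So there are $\gg B/(\log B)^2$ non-isomorphic fields among them. Any positive $\alpha<1/\deg\delta$ will do, and $\delta$ does not depend on $S$.
\end{proof}

\begin{remark}
The fields counted here may be taken to have pairwise distinct discriminants, and the primes of $S$ split completely in them. We have not tried to optimize $\alpha$; see \cite[Theorem 4.2]{Koe} for an exponent in terms of the ramification data.
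\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
By Proposition \ref{prop:list} and Theorem \ref{thm:crit}, we need a $1$-admissible extension for $S_n$, and a $2$-admissible one for every other group in the list. Most of them come from functions with variable poles,
\begin{equation}\label{eq:phi}
\varphi=\sum_{i=1}^n\frac{c_i}{X-x_i},\qquad c_1,\dots,c_n\in K^\times,
\end{equation}
where $K$ is a rational function field over $\qq$ whose variables include $x_1,\dots,x_n$. A general specialization has $n$ distinct rational poles, so its splitting field has a rational place. Its ramification is controlled by the following form of Riemann's count of moduli.

\begin{lemma}\label{lem:count}
A general specialization of \eqref{eq:phi} has at least $n-1$ critical values. It has at least $2n-2$ if the $c_i$ are further independent variables.
\end{lemma}
\begin{proof}
The critical values are the roots of a discriminant in $K[t]$, so their number $r$ is unchanged by general specialization. It is also unchanged if we pass to $\psi=a+b\varphi$, with new variables $a,b$. Let $\Omega$ be the algebraic closure of $\qq(a,bc_1,\dots,bc_n,x_1,\dots,x_n)$. Its transcendence degree $d$ is at least $n+2$, and equals $2n+1$ in the second case. We show that $d-r\le3$.

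The derivations $D$ of $\Omega$ which kill all critical values of $\psi$ form an $\Omega$-vector space of dimension $\ge d-r$. Extend them to $\Omega(X)$ by $DX=0$. The partial fraction expansion of $D\psi$ determines $D$. So it suffices to show that $D\psi/\psi'$ is a polynomial of degree $\le 2$.

At $x_i$, the function $\psi'$ has a double pole and $D\psi$ has at most a double pole. Let $z$ be any other point of $\mathbb P^1(\Omega)$, of multiplicity $e$ in its fiber. Then $D\psi$ vanishes to order $\ge e-1$ at $z$. Indeed, this is clear for $e=1$, and for $e>1$ we have $D\psi=D(\psi-\psi(z))$. On the other hand, $\psi'$ vanishes to order exactly $e-1$ if $z\neq\infty$, and $e+1$ if $z=\infty$. So $D\psi/\psi'$ has no finite pole, and at most a double pole at $\infty$.
\end{proof}

\begin{lemma}\label{lem:snan}
Theorem \ref{thm:main} holds for $S_n$ $(n\ge2)$ and $A_n$ $(n\ge3)$.
\end{lemma}
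\begin{proof}
For $S_n$, let the $c_i$ be independent variables. By Lemma \ref{lem:count} and \eqref{eq:RH}, all inertia generators of a general specialization are transpositions. They generate a transitive group, hence $S_n$.

For $A_n$ we follow Mestre \cite{Mes90}. First let $n$ be odd. The matrix with entries $1/(x_i-x_j)$ and zero diagonal is skew-symmetric, so it has a non-zero kernel vector $(l_i)$ over $\qq(x_1,\dots,x_n)$. No $l_i$ vanishes, because the analogous matrix of even order $n-1$ is invertible. (Put $x_{2i}=x_{2i-1}+\varepsilon$; then $\varepsilon$ times that matrix tends to an invertible block diagonal matrix as $\varepsilon\to0$.) The kernel condition says that $\big(\sum_i l_i/(X-x_i)\big)^2$ has no residues. So with $c_i=l_i^2$ we obtain
\[
\varphi'=-\Big(\sum_i\frac{l_i}{X-x_i}\Big)^2 .
\]
Hence all multiplicities in all fibers of a general specialization are odd, and every inertia generator has index $\ge2$. By Lemma \ref{lem:count} and \eqref{eq:RH}, each has index exactly $2$, and so is a $3$-cycle. The group is therefore $A_n$.

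For even $n$, take the extension just built for $A_{n+1}$, and view it over the fixed field $\qq(X)$ of the point stabilizer $A_n$.
\end{proof}

\begin{lemma}\label{lem:psl}
For $n=7$ there is a function \eqref{eq:phi} whose general specialization has group $PSL_3(2)$, with only double transpositions as inertia generators. In particular, Theorem \ref{thm:main} holds for $PSL_3(2)$.
\end{lemma}
\begin{proof}
There is a function \eqref{eq:phi} whose general specialization has group contained in $PSL_3(2)$. This is due to Mestre \cite{Mes04}; we give a proof by linear algebra in Lemma \ref{lem:seven}. Every non-trivial element of $PSL_3(2)$ moves at least four points. So by Lemma \ref{lem:count} and \eqref{eq:RH}, all inertia generators are double transpositions. By Proposition \ref{prop:list}, they generate the whole of $PSL_3(2)$.
\end{proof}

We now adjoin square roots. For $H\le S_n$, write $\Gamma=C_2\wr H=\ff_2^n\rtimes H$. Let $\Gamma^+=\Gamma\cap A_{2n}$ be the subgroup of those $(v,h)$ for which $v$ has even weight.

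\begin{lemma}\label{lem:signs}
Suppose that a general specialization of \eqref{eq:phi} has group $H$, with all inertia generators of index $k$. Then each of $\Gamma$ and $\Gamma^+$ is the group of a Galois extension of $\qq(t)$ with a rational place, in which every inertia generator is either a transposition (for $\Gamma$ only) or $\Gamma$-conjugate to some $(0,h)$ with $\ind(h)=k$.
\end{lemma}
\begin{proof}
Give rational values to the variables of $K$ and to two more variables $u,v$, in such a way that all $(x_i-u)/(x_i-v)$ are non-zero squares. Such choices are Zariski-dense, since for fixed $u\neq v$ each $x_i$ has infinitely many allowed values. So we may assume that the specialization is general, and that $\varphi(u)$, $\varphi(v)$ are distinct non-critical values. Take $(X-u)/(X-v)$ as the new coordinate. Then $u=0$, $v=\infty$, and the poles of $\varphi$ are non-zero squares.

The function $\psi=\varphi(X^2)$ has $2n$ distinct rational poles, so $E_\psi$ has a rational place. The roots of $\psi-t$ are $\pm\sqrt{\xi_i}$, where the $\xi_i$ are the roots of $\varphi-t$. Thus $\Mon(\psi)$ is a subgroup of $\Gamma$ which maps onto $H$. Over $\varphi(0)$ and $\varphi(\infty)$ the inertia generator is a single sign change. Its conjugates generate $\ff_2^n$, so $\Mon(\psi)=\Gamma$.

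The other branch points are the critical values of $\varphi$. There, each cycle of the inertia generator $h$ of $\varphi$ lifts to two cycles of the same length. After changing the signs of some $\sqrt{\xi_i}$, the inertia generator of $\psi$ is therefore $(0,h)$.

Finally, the fixed field of $\Gamma^+$ is branched only over $\varphi(0)$ and $\varphi(\infty)$. So it is rational, and $E_\psi$ is the required extension of it.
\end{proof}

\begin{lemma}\label{lem:wreath}
Theorem \ref{thm:main} holds for $C_2\wr S_m$, for $(C_2\wr S_m)\cap A_{2m}$, and for $AGL_3(2)$.
\end{lemma}
\begin{proof}
For the first two, apply Lemma \ref{lem:signs} with $H=S_m$ and $k=1$. The elements $(0,h)$ are then double transpositions.

Next apply it with $H=PSL_3(2)=GL_3(2)$ and $k=2$. Identify the seven points with the non-zero vectors of $V=\ff_2^3$. Sending each basis vector of $\ff_2^7$ to the corresponding element of $V$ defines a homomorphism
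\[
\Gamma=\ff_2^7\rtimes H\longrightarrow V\rtimes H=AGL_3(2).
\]
It is still surjective on $\Gamma^+$, since every element of $V$ is a sum of two non-zero vectors. It sends $(0,h)$ to the linear map $h$, which is a double transposition of $V$ when $\ind(h)=2$. So the $\Gamma^+$-extension contains a $2$-admissible $AGL_3(2)$-extension.
\end{proof}

\begin{lemma}
Theorem \ref{thm:main} holds for $D_5$ and $PSL_2(5)$.
\end{lemma}
\begin{proof}
In both groups every involution is a double transposition. So we need extensions with a rational place and with inertia groups of order $\le 2$.

For $D_5$ there is a classical one. On the elliptic curve $y^2+y=x^3-x^2$, the point $(0,0)$ has order $5$. Translation by this point and multiplication by $-1$ generate a group $D_5$ of automorphisms of the function field. The fixed field lies in $\qq(x)$, so it is rational. Non-trivial translations have no fixed points, so all inertia groups have order $\le2$.

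For $PSL_2(5)\cong A_5$, put
\[
\varphi=\frac{(X+45)(X^2+12X-1)^2}{X(X-4)^2},\qquad\text{so that}\qquad
\varphi+128=\frac{(X+5)(X^2+32X+3)^2}{X(X-4)^2}.
\]
The inertia generators over $0$, $-128$ and $\infty$ are double transpositions. At the double poles $\infty$ and $4$, the leading terms of $\varphi$ are $X^2$ and $(441/2)^2(X-4)^{-2}$. Both are squares, so $E_\varphi\subset\qq((t^{-1/2}))$, and $E_\varphi$ has a rational place.

The factor $(X+45)/X$ has opposite signs at the two real double zeros $-6\pm\sqrt{37}$. So for small rational $\tau>0$, the equation $\varphi(X)=\tau$ has exactly three real solutions. Complex conjugation then gives a transposition in $\Mon(\varphi)$, whence $\Mon(\varphi)=S_5$. In particular, some inertia generator is odd. By \eqref{eq:RH}, there are exactly two further branch points, both with a transposition as inertia generator. So the fixed field of $A_5$ is rational, and $E_\varphi$ is the required extension of it.
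\end{proof}

This exhausts the list in Proposition \ref{prop:list}, and proves Theorem \ref{thm:main}.

\section{Appendix: The seven-point construction}
Here we prove the statement used in Lemma \ref{lem:psl}. The plan is that of Mestre \cite{Mes04}, and the underlying geometry goes back to White \cite{White}. In \cite{Mes04}, the polynomial $\Psi$ below is found by solving an overdetermined linear system. We replace that computation by a Vandermonde determinant.

\begin{lemma}\label{lem:seven}
For $n=7$ there is a function \eqref{eq:phi} whose general specialization has group contained in $PSL_3(2)$.
\end{lemma}
\begin{proof}
Take indices in $\zz/7\zz$, and let $K=\qq(x_0,\dots,x_6)$. The sets $L_j=j+\{1,2,4\}$ are the lines of a Fano plane, with automorphism group $PSL_3(2)$. For $d\in\{1,2,4\}$ put $a_{j+d,j}=x_{j+2d}-x_{j+4d}$, and put $a_{ij}=0$ for $i\notin L_j$. Then $\sum_i a_{ij}=\sum_i a_{ij}x_i=0$ for all $j$. So the matrix $(a_{ij})$ has rank $\le5$, and the system
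\begin{equation}\label{eq:sys}
\sum_j a_{ij}u_j=0\qquad(i\in\zz/7\zz)
\end{equation}
has two independent solutions $u,v\in K^7$.

No non-zero solution vanishes on two lines. Otherwise it would vanish on all three lines through their common point. For any two other lines $L_j,L_k$, meeting in $i$, we would get $a_{ij}u_j=-a_{ik}u_k\neq0$. Going around a triangle of such lines would equate, up to sign, a product of three non-zero entries $a_{ij}$ with a product of three others. This is impossible, since these entries are pairwise non-proportional linear forms.

Hence $[j,k]:=u_jv_k-u_kv_j\ne0$ for $j\ne k$. Adding a multiple of $v$ to $u$, we may assume that all $u_j\neq0$. The elements $y_j=v_j/u_j$ are then distinct. Put $P=\prod_i(X-x_i)$, $P^*=\prod_j(Y-y_j)$, $g_i=\prod_{k:\,i\in L_k}(v_k-u_kY)$, and
\[
\Phi=P(X)P^*(Y)\sum_{i,j}\frac{a_{ij}u_j}{(X-x_i)(Y-y_j)},\qquad
\Psi=P(X)\sum_i\frac{g_i(Y)}{X-x_i}.
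\]
These are polynomials, and
\begin{equation}\label{eq:inc}
\Phi(x_i,y_j)\ne0\iff i\in L_j\iff\Psi(x_i,y_j)=0.
\end{equation}

Expansion at infinity shows that $P(X)\sum_i b_i/(X-x_i)$ has degree $\le 6-k$ whenever $\sum_i b_ix_i^r=0$ for $0\le r<k$, and likewise in $Y$. So $\Phi$ has degree $\le4$ in each variable. We claim that $\Psi$ has degree $\le3$ in each variable. Since the $g_i$ are cubic, it suffices to show that
\begin{equation}\label{eq:vdm}
\sum_i g_i(y_j)\,x_i^r=0\qquad\text{for all $j$ and } r=0,1,2.
\end{equation}
The $i$-th equation of \eqref{eq:sys} is a linear relation between three pairwise independent vectors $(u_j,v_j)$. By Cramer's rule there is $\gamma_i\in K$ with
\[
[i-2d,\,i-4d]=\gamma_i\,a_{i,i-d}=\gamma_i\,(x_{i+d}-x_{i+3d})\qquad(d=1,2,4).
\]
These relations keep their form when all indices are shifted, so we may take $j=0$ in \eqref{eq:vdm}. They give
\begin{align*}
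[0,1]&=\gamma_2(x_0-x_6), & [0,2]&=\gamma_4(x_0-x_5), & [0,4]&=\gamma_1(x_0-x_3),\\
{[0,3]}&=\gamma_4(x_6-x_3), & [0,5]&=\gamma_2(x_3-x_5), & [0,6]&=\gamma_1(x_5-x_6).
\end{align*}
Now $u_0^3g_i(y_0)=[0,i-1][0,i-2][0,i-4]$. This vanishes for $i=1,2,4$. For $i=0,3,5,6$ it equals $\gamma_1\gamma_2\gamma_4$ times
\[
-V_{356},\quad V_{056},\quad -V_{036},\quad V_{035}
\]
respectively, where $V_{abc}=(x_a-x_b)(x_a-x_c)(x_b-x_c)$. So the sum in \eqref{eq:vdm} is a multiple of the determinant with rows $(x_i^r,1,x_i,x_i^2)$, $i=0,3,5,6$. This determinant has two equal columns, which proves the claim.

Thus $\Phi\Psi$ has degree $\le7$ in each variable, and vanishes at all $(x_i,y_j)$. Its remainder on division by $P(X)$ vanishes identically at each $Y=y_j$, so
\[
\Phi\Psi=P(X)Q^*(Y)-Q(X)P^*(Y),\qquad \deg Q\le6,\quad \deg Q^*\le 7.
\]
By \eqref{eq:inc}, neither $\Phi(x_i,Y)$ nor $\Psi(x_i,Y)$ is zero, so $Q(x_i)\ne0$. Therefore $\varphi=Q/P$ has the form \eqref{eq:phi}.

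Pass to a general specialization, and put $s=1/t$. By Hensel's lemma, the roots of $P-sQ$ and of $P^*-sQ^*$ are power series $\xi_i,\eta_j\in\qq[[s]]$ with constant terms $x_i,y_j$. The last identity shows that $\Phi\Psi$ vanishes at every $(\xi_i,\eta_j)$. Looking at constant terms and using \eqref{eq:inc}, we find that $\Psi(\xi_i,\eta_j)=0$ exactly when $i\in L_j$. Every automorphism over $\qq(t)$ permutes the $\eta_j$, and hence the sets $\{\xi_i: i\in L_j\}$. Since the $\xi_i$ are the roots of $\varphi-t$, we get $\Mon(\varphi)\le PSL_3(2)$.
\end{proof}

\end{document}
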